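\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cub}{\text{\sc Cub}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{An Exponentially Accurate Semidefinite Relaxation for Nonconvex
Quadratic Programming with Any Fixed Number of Ball Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Nonconvex quadratic programming over an intersection of $m$
balls in $\R^n$ has an exact semidefinite relaxation when $m\le2$. For
every fixed $m$, we construct a relaxation with
$O(\log^{m-1}(1/\epsilon))$ semidefinite blocks of order at most $n+2$
whose relative error is at most $\epsilon$ for all quadratic objectives
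simultaneously. The size does not depend on the centers or radii. The
same result holds for the trust-region subproblem with a fixed number of
arbitrarily intersecting linear cuts. The key step is a theorem on
third-order moments over a sphere intersected with $k$ slabs: their
relaxation is contained in the exact convex hull for slabs widened by a
factor depending only on $k$. We extend the construction to reverse ball
constraints. We also show that it has no analog for general ellipsoids,
since three of them can force size $\epsilon^{-\Omega(1)}$ in fixed
dimension.
\end{abstract}

\section{Introduction}

This paper concerns convex formulations of
\begin{equation}\label{eq:QP}\tag{QP}
 \min\{f(x):x\in F\},\qquad
 F:=\{x\in\R^n:\|x-c_i\|\le\rho_i\ \ \forall\, i=1,\ldots,m\},
\end{equation}
where $f$ is an arbitrary quadratic polynomial and $F\ne\emptyset$. For
fixed $m$, the problem can be solved to accuracy $\epsilon$ in time
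polynomial in the input size and $\log(1/\epsilon)$
\cite{Bienstock,BM}. Those algorithms work with one given objective, and
they do not yield a convex description of the pairs $(x,xx^T)$ with
$x\in F$. Such a description is what one needs in order to use $F$ as a
substructure of a larger quadratic program or, by duality, as an
uncertainty set in robust optimization.

For $m=1$, the Shor relaxation is such a description. For $m=2$, exact
semidefinite (SDP) relaxations are due to Kelly, Ouyang and Yang
\cite{KOY} and Burer \cite{Burer}. Burer's stated aim was an exact
relaxation for every $m$. His relaxation performs very well in
experiments, but it is inexact for $m\ge3$, and he asked whether his
exactness theorem extends to more constraints.

We show that, for every fixed $m$, one SDP relaxation can match the
guarantee of the algorithms above. It has size
\[
 O\bigl(n\log^{m-1}(1/\epsilon)\bigr)
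\]
and relative error at most $\epsilon$ for every $f$. In particular, a
relaxation of size polynomial in $n$ has error $2^{-n}$. To our
knowledge, no relaxation of size polynomial in $n$ and
$\log(1/\epsilon)$ was known even for three balls, or for one ball with
two intersecting linear cuts. The result is in the spirit of the
polyhedral approximation of the second-order cone by Ben-Tal and
Nemirovski \cite{BTN}, although the mechanism is different.

The construction has two steps. First, we reduce to a sphere with
$k=m-1$ linear cuts, and we divide it into cells on which the slack of
each slightly loosened cut is constant up to a fixed ratio. Only
logarithmically many ranges are needed per cut. Second, on each cell we
multiply the Shor constraints by the inequalities that define the cell.
The resulting relaxation need not describe the cell exactly. We prove,
however, that it lies in the \emph{exact} convex hull for a larger cell,
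where the factor of enlargement depends on $k$ alone. The larger cell
still satisfies the loosened cuts, so this step creates no error at all.

Section \ref{sec:back} reviews the background. Section \ref{sec:new}
gives the relaxation and the main result, Theorem \ref{thm:main}.
Section \ref{sec:ext} treats reverse ball constraints and states the
lower bound for ellipsoids. The two longer proofs are in Sections
\ref{sec:proof} and \ref{sec:lower}.

\subsection{Notation and terminology}

The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices.
We write $A\bullet X:=\tr(AX)$ and $A[v]:=v^TAv$, and PSD means positive
semidefinite. The unit sphere of $\R^d$ is $S$, and
$J:=\mathrm{Diag}(1,-I_d)$. For a compact set $G$, let
\[
 \Hc(G):=\mathrm{conic.hull}\left\{\binom1x\binom1x^T:x\in G\right\},
 \qquad \Hc(\emptyset):=\{0\}.
\]
This cone is closed. We identify a quadratic polynomial $f$ with the
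symmetric matrix for which $f(x)=f\bullet\binom1x\binom1x^T$.

\section{Background on Semidefinite Relaxations}\label{sec:back}

\subsection{Techniques for building an SDP relaxation}

A \emph{relaxation} of $F$ is a set $\Rc$ that contains
$\binom1x\binom1x^T$ for all $x\in F$ and is defined, using auxiliary
variables, by linear equations and linear matrix inequalities (blocks).
Its \emph{size} is the sum of the orders of the blocks. It may depend on
$F$ but not on the objective.

We use three standard facts. An affine change of the variable $x$ induces
a linear map of the cones $\Hc$. Unions correspond to sums:
$\Hc(G\cup G')=\Hc(G)+\Hc(G')$. Finally, the Shor relaxation of the
sphere is exact \cite{SZ}:
\begin{equation}\label{eq:shor}
 \Hc(S)=\{W\succeq0:J\bullet W=0\}.
\end{equation}

\subsection{Results from the literature}

Exact relaxations are known for a ball with one linear cut \cite{SZ} and
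with cuts that do not meet inside the ball \cite{BY}. The relaxation of
\cite{Burer} for $m$ balls implies the Kronecker constraints of
\cite{Ans}, as proved by K{\i}l{\i}n\c{c}-Karzan and Sun \cite{KS}.
Constraints from the Lorentz separable cone are studied in \cite{BA}.
These strengthenings do not provide arbitrary accuracy. The Lasserre
hierarchy does, but its known error bounds decay as a power of the order
\cite{HVZ}, while its size is exponential in the order for large $n$.

Once linear cuts are allowed, some error is unavoidable. A simplex in
$\R^4$ is a ball with five cuts, and its cone $\Hc$ is isomorphic to the
$5\times5$ completely positive cone. That cone has no semidefinite
representation, by a theorem of Bodirsky, Kummer and Thom \cite{BKT}.

Three earlier ideas enter our construction. Splitting an intersection of
balls into balls with cuts was used for $m=2$ in \cite{KOY}. Covering a
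cube by logarithmically many boxes per coordinate, whose dilations stay
inside it, is the technique of Eisenbrand, H\"ahnle and Niemeier
\cite{EHN} for the closest vector problem. Multiplying constraints is the
reformulation-linearization technique \cite{SA}. The new ingredient is
Theorem \ref{thm:gap}.

\subsection{Measuring the quality of a relaxation}

Let $r^*(f):=\inf\{f\bullet X:X\in\Rc,\ X_{11}=1\}$. We call $\Rc$
\emph{$\epsilon$-accurate} if
\[
 0\le\min_F f-r^*(f)\le\epsilon\Bigl(\max_F f-\min_F f\Bigr)
 \qquad\text{for every quadratic } f.
\]
This measure is invariant under affine changes of variables and under
rescaling of $f$.

\section{A New Relaxation}\label{sec:new}

\subsection{The relaxation of one cell}

Let $y=(y_1,\ldots,y_k):\R^d\to\R^k$ be affine, with $k\ge1$, and put
$y_0:=1$. The associated \emph{cell} is
$\{u\in S:\|y(u)\|_\infty\le1\}$. Let $\mathcal P$ be the span of the
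products $y_jf$, where $0\le j\le k$ and $f$ is a polynomial in $u$ of
degree at most two. The variable of our relaxation is a linear functional
$E$ on $\mathcal P$, which has $O(kd^2)$ coordinates. With $w:=\binom1u$,
define entrywise
\[
 W_j:=E[y_j\,ww^T],\qquad j=0,\ldots,k.
\]
We impose
\begin{equation}\label{eq:cub}
 W_0\pm W_j\succeq0\quad(j=1,\ldots,k),\qquad
 J\bullet W_j=0\quad(j=0,\ldots,k),
\end{equation}
and let $\Cub(y)$ be the cone of all matrices $W_0$ obtained in this way.
The name recalls that $E$ involves cubic moments. There are $2k$ blocks,
each of order $d+1$.

\begin{theorem}\label{thm:gap}
Let $R:=200k^{3/2}$. For every $d$ and every affine $y:\R^d\to\R^k$,
\[
 \Hc(\{u\in S:\|y(u)\|_\infty\le1\})\ \subseteq\ \Cub(y)\ \subseteq\
 \Hc(\{u\in S:\|y(u)\|\le R\}).
\]
\end{theorem}

The proof is in Section \ref{sec:proof}. Note that the sphere is not
enlarged, and that $R$ depends neither on $d$ nor on the position or
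width of the slabs $|y_j|\le1$.

\subsection{Combining the cells}

\begin{proposition}\label{prop:cover}
Let $s_1,\ldots,s_k$ be affine functions on $\R^d$, and let $\Lambda>1$.
There is a cone $\Rc$, defined by $2k\lceil100k^{3/2}\ln\Lambda\rceil^k$
blocks of order $d+1$ and linear equations, such that
\[
 \Hc(\{u\in S:1\le s_j(u)\le\Lambda\ \forall j\})\subseteq\Rc\subseteq
 \Hc(\{u\in S:s_j(u)\ge0\ \forall j\}).
\]
\end{proposition}

\begin{proof}
Put $\theta:=(R+1)/(R-1)$ and $L:=\lceil(R/2)\ln\Lambda\rceil$. Since
$\ln\theta\ge2/R$, we have $\theta^L\ge\Lambda$. For
$a\in\{0,\ldots,L-1\}^k$, define
\[
 y^a_j:=(R-1)\theta^{-a_j}s_j-R,\qquad \Rc:=\sum_a\Cub(y^a).
\]
Then $|y^a_j|\le1$ if and only if
$\theta^{a_j}\le s_j\le\theta^{a_j+1}$, so the cells cover the set on the
left. Also, $\|y^a\|\le R$ implies $s_j\ge0$ for all $j$. Both inclusions
now follow from Theorem \ref{thm:gap}.
\end{proof}

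\subsection{The case of $m$ balls}

Our main theorem allows half-spaces as well as balls.

\begin{theorem}\label{thm:main}
Let $F\subset\R^n$ be a nonempty intersection of $m\ge2$ balls and
half-spaces, including at least one ball, and let $0<\epsilon\le1$. Then
$F$ has an $\epsilon$-accurate relaxation $\Rc$ with at most
\[
 2m^2\left\lceil100\,m^{3/2}\ln(9m/\epsilon)\right\rceil^{m-1}
\]
blocks of order at most $n+2$, and $O(n^2)$ variables per block.
Moreover,
\[
 \Hc(F)\subseteq\Rc\subseteq\Hc\bigl(F+\tfrac\epsilon8(F-F)\bigr).
\]
\end{theorem}

\begin{proof}
Write the ball constraints as $g_i(x):=\rho_i^2-\|x-c_i\|^2\ge0$. The
differences $g_j-g_i$ are affine. Hence the part of $F$ on which $g_i$ is
the smallest of these functions has the form
\[
 G=\{x\in\mathcal B:\ell_j(x)\ge0\ \forall\,j=1,\ldots,k\},\qquad k=m-1,
\]
with $\mathcal B$ a ball and $\ell_j$ affine. We construct a cone for
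each of the at most $m$ nonempty parts $G$, and let $\Rc$ be the sum of
these cones.

Let $M_j:=\max_G\ell_j$. If some $M_j$ are zero, we restrict to the
affine subspace on which those $\ell_j$ vanish and replace them by the
constant $1$. The ball becomes a ball of smaller dimension or a point,
and for a point we use the ray $\Hc(G)$. So we may assume that all
$M_j>0$ and that $\mathcal B$ is the unit ball.

Let $\bar x\in G$ be the average of $k$ points at which
$\ell_1,\ldots,\ell_k$ attain their maxima over $G$. Then
$\ell_j(\bar x)\ge M_j/k$. Put
\[
 \eta:=\epsilon/8,\qquad s_j(x):=1+\frac{\ell_j(x)}{\eta\,\ell_j(\bar x)}.
\]
On $G$ we have $1\le s_j\le1+k/\eta\le9m/\epsilon=:\Lambda$. Conversely,
suppose $x\in\mathcal B$ and $s_j(x)\ge0$ for all $j$. Then
$x':=(x+\eta\bar x)/(1+\eta)$ lies in $\mathcal B$ and satisfies all
cuts. Thus
\begin{equation}\label{eq:extrap}
 x=x'+\eta(x'-\bar x)\qquad\text{with } x',\bar x\in F.
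\end{equation}
The unit ball is the projection of the unit sphere of $\R^{n+1}$. Apply
Proposition \ref{prop:cover} on that sphere, with $s_j$ independent of
the last coordinate, and delete the last row and column. The resulting
cone contains $\Hc(G)$, and each of its elements is a conic combination
of lifted points of the form \eqref{eq:extrap}. This proves the
inclusions and the size bound.

It remains to prove accuracy. For $x$ as in \eqref{eq:extrap}, Lagrange
interpolation on the line through $\bar x$ and $x'$ gives
\[
 f(x)=\eta(1+2\eta)f(\bar x)-4\eta(1+\eta)f\bigl(\tfrac{\bar x+x'}2\bigr)
      +(1+\eta)(1+2\eta)f(x').
\]
The three points lie in $F$, and the coefficients sum to one. Therefore
$f(x)\ge\min_Ff-8\eta(\max_Ff-\min_Ff)$. Taking convex combinations gives
the same bound for $r^*(f)$.
\end{proof}

The only preprocessing is to maximize each $\ell_j$ over each $G$, which
is a convex problem. For three balls, or for one ball with two cuts, the
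relaxation has $O(\log^2(1/\epsilon))$ blocks.

\section{Extensions}\label{sec:ext}

\subsection{Reverse ball constraints}

Let $g_j(x)=\gamma_j\|x\|^2+h_j(x)$ for $j=1,\ldots,m$, where $h_j$ is
affine and $\gamma_j$ has any sign. The constraints $g_j\ge0$ can
describe balls, half-spaces and complements of open balls, as in
\cite{BM}. Assume that $g_1=1-\|x\|^2$, and scale each $g_j$ so that
$g_j\le1$ on the unit ball. The feasible set may be nonconvex, so we
measure error by constraint violation. Let
$F_\epsilon:=\{x:g_j(x)\ge-\epsilon\ \forall j\}$.

\begin{theorem}\label{thm:holes}
For $0<\epsilon\le1$, there is a cone $\Rc$, defined by
$2m\lceil100m^{3/2}\ln(4/\epsilon)\rceil^m$ blocks of order $n+2$ and
linear equations, with $\Hc(F_0)\subseteq\Rc\subseteq\Hc(F_\epsilon)$.
\end{theorem}

\begin{proof}
We use a projective form of the lifting $x\mapsto(x,\|x\|^2)$ of
\cite{Burer}. The map $u:=(2x,\,1-\|x\|^2)/(1+\|x\|^2)$ is a bijection
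from $\R^n$ onto the unit sphere of $\R^{n+1}$ without its south pole.
The functions
\[
 s_j:=1+\frac{3g_j(x)}{\epsilon(1+\|x\|^2)}
\]
are affine in $u$, and $1\le s_j\le4/\epsilon$ on $F_0$. The inequality
$s_1=1+3u_{n+1}/\epsilon\ge0$ excludes the south pole and implies
$\|x\|^2\le2$. Hence $s_j\ge0$ for all $j$ implies $x\in F_\epsilon$.
Apply Proposition \ref{prop:cover}, followed by the linear map of
matrices induced by $(1,u)\mapsto(1+u_{n+1},u_1,\ldots,u_n)$. The last
vector is a positive multiple of $(1,x)$, so the inclusions follow.
\end{proof}

\subsection{General ellipsoids}

The polynomial-time algorithm of \cite{Bienstock} applies to any fixed
number of ellipsoids, so one might expect Theorem \ref{thm:main} to do
the same. It does not.

\begin{theorem}\label{thm:lower}
There are three ellipsoids in $\R^{51}$, whose intersection $F$ has
nonempty interior, and a constant $c>0$ with the following property. For
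all sufficiently small $\epsilon$, every $\epsilon$-accurate relaxation
of $F$ has size at least $\epsilon^{-c}$.
\end{theorem}

The proof is in Section \ref{sec:lower}. It uses the factorization
theorem of \cite{GPT}, the rescaling of \cite{BDP}, and pseudo-expectations
as in Lee, Raghavendra and Steurer \cite{LRS}. The use of a polynomial
that is not a sum of squares, placed at a very small scale, follows
Scheiderer \cite{Sch}. The size bounds of \cite{LRS}, and the recent
exponential ones of \cite{KL,OAI}, concern combinatorial problems of
growing dimension.

\section{Proof of Theorem \ref{thm:gap}}\label{sec:proof}

The plan is to subtract a valid inequality from a given quadratic so that
it acquires a zero near the cell. That zero is a local minimizer on the
sphere. If it is not a global one, the Hessian of the Lagrangian has
exactly one negative eigenvalue, as in the analysis of Mart\'inez
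\cite{Mar}. We remove this eigenvalue with a multiplier that is affine in
$y$, and then bound the cubic term that the multiplier creates.

We need three lemmas. The first collects the consequences of
\eqref{eq:cub}.

\begin{lemma}\label{lem:E}
Let $E$ satisfy \eqref{eq:cub} and $E[1]=1$.
\begin{enumerate}
\item[(i)] $E[h\cdot(\|u\|^2-1)]=0$ for every $h$ in the span of
$y_0,\ldots,y_k$.
\item[(ii)] If $P,T$ are quadratic polynomials with $|T|\le P$ on $\R^d$,
then $|E[y_jT]|\le E[P]$ for $j=0,\ldots,k$.
\item[(iii)] $E[\|y\|^2]\le k$, and some $u\in S$ has $\|y(u)\|^2\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates $J\bullet W_j=0$. A nonnegative quadratic $\sigma$ has
a PSD matrix, so $E[(1\pm y_j)\sigma]\ge0$ for $j=0,\ldots,k$. Part (ii)
then follows from
\[
 2(P\pm y_jT)=(1+y_j)(P\pm T)+(1-y_j)(P\mp T).
\]
The identity $2(1-y_j^2)=(1+y_j)(1-y_j)^2+(1-y_j)(1+y_j)^2$ gives
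$E[y_j^2]\le1$. By \eqref{eq:shor}, $E$ agrees on quadratics with a
probability measure on $S$. This proves (iii).
\end{proof}

The second lemma constructs the multiplier and is the heart of the proof.

\begin{lemma}\label{lem:core}
Let $A$ be a symmetric $d\times d$ matrix that is not PSD, let $\tau$ be
a linear form, and let $B\in\R^{k\times d}$ and $\varrho>0$. Suppose that
\begin{equation}\label{eq:hyp}
 A[v]\le0\quad\Longrightarrow\quad\varrho\|v\|^2\le|\tau(v)|\,\|Bv\|.
\end{equation}
Then there is $\lambda\in\R^k$ such that the quadratic form
$P[v]:=A[v]+(\lambda^TBv)\,\tau(v)$ is positive definite and
\[
 |\lambda^TBv|\,\|v\|^2\le\frac{20}\varrho\,\|Bv\|\,P[v]
 \qquad\forall\,v\in\R^d.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, $A$ is positive definite on $\ker\tau$. So $A$ has one
negative and $d-1$ positive eigenvalues. Also by \eqref{eq:hyp}, $\|Bv\|$
is at least a positive multiple of $\|v\|$ on the hyperboloid $A[v]=-1$.
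It therefore attains its minimum $b>0$ over the hyperboloid at some point
$p$. We choose the sign of $p$ so that $\tau(p)>0$. Dividing both $\tau$
and $\varrho$ by $\tau(p)$ only rescales $\lambda$, so we may assume
$\tau(p)=1$. Then \eqref{eq:hyp} gives $\varrho\|p\|^2\le b$.

The Lagrange condition at $p$ is $B^TBp=-b^2Ap$. Hence the linear form
\[
 \alpha(v):=-p^TAv=(Bp)^TBv/b^2
\]
satisfies $\alpha(p)=1$ and
\begin{equation}\label{eq:alpha}
 b\,|\alpha(v)|\le\|Bv\|.
\end{equation}
We take $\lambda:=2Bp/b^2$, so that $\lambda^TBv=2\alpha(v)$.

Write $v=\alpha p+z$, where $\alpha=\alpha(v)$ and $p^TAz=0$. By the
signature of $A$, we have $A[z]>0$ unless $z=0$. Put
$\zeta:=\sqrt{A[z]}$, so that $A[v]=\zeta^2-\alpha^2$. If $z\ne0$, the
vectors $\zeta p+sz$ with $|s|\le1$ are nonzero and have $A\le0$. By
\eqref{eq:hyp}, $\tau$ does not vanish on this segment, so
$|\tau(z)|<\zeta$. Consequently
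\[
 P[v]=\alpha^2+\zeta^2+2\alpha\,\tau(z)
\]
is positive definite.

The inequality to be proved is unchanged when $v$ is replaced by $-v$, so
assume $\alpha\ge0$. Define
\[
 \hat v:=\zeta p+z,\qquad \omega:=\tau(\hat v)\in[0,2\zeta],\qquad
 \Delta:=|\alpha-\zeta|.
\]
Then $A[\hat v]=0$, $v=\hat v\pm\Delta p$, and
\begin{equation}\label{eq:P}
 P[v]=\Delta^2+2\alpha\omega.
\end{equation}
Applying \eqref{eq:hyp} to $\hat v$ gives
\[
 \varrho\|v\|^2\le2\varrho\|\hat v\|^2+2\Delta^2\varrho\|p\|^2
 \le2\omega\bigl(\|Bv\|+\Delta b\bigr)+2\Delta^2b.
\]
Multiply by $\alpha$ and use \eqref{eq:alpha} to obtain
\[
 \varrho\,\alpha\|v\|^2\le2\|Bv\|\,(\alpha\omega+\omega\Delta+\Delta^2).
\]
If $\zeta\le2\alpha$, then $\Delta\le\alpha$. Otherwise
$\omega\le2\zeta\le4\Delta$. In both cases
$\omega\Delta\le\alpha\omega+4\Delta^2$. With \eqref{eq:P}, this yields
\[
 \varrho\,\alpha\|v\|^2\le2\|Bv\|\,(2\alpha\omega+5\Delta^2)
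 \le10\,\|Bv\|\,P[v],
\]
which is the claim.
\end{proof}

The third lemma turns a pointwise bound on a cubic into an algebraic
identity. It uses Kellogg's inequality \cite{Kel}: if a cubic form
satisfies $|c(\xi)|\le K\|\xi\|^3$ on a Euclidean space, then
$\|\nabla c(\xi)\|\le3K\|\xi\|^2$.

\begin{lemma}\label{lem:div}
Let $P$ be positive definite, let $B\in\R^{k\times d}$, and let $c$ be a
cubic form with $|c(v)|\le K\|Bv\|P[v]$ for all $v$. Then
\[
 c(v)=\sum_{j=1}^{r}(\nu_j^TBv)\,T_j[v],
\]
where $r\le k$, the $\nu_j\in\R^k$ are unit vectors, and the $T_j$ are
quadratic forms with $|T_j[v]|\le3K\,P[v]$.
\end{lemma}

\begin{proof}
By the singular value decomposition, there are linear coordinates $\xi$
in which $P[v]=\|\xi\|^2$ and $Bv=\sum_{j=1}^r\sigma_j\xi_j\nu_j$, with
$\nu_j$ orthonormal and $\sigma_1\ge\cdots\ge\sigma_r>0$. Let $\pi_j$ set
the first $j-1$ coordinates to zero. On the range of $\pi_j$ we have
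$|c(\xi)|\le K\sigma_j\|\xi\|^3$ for $j\le r$, and $c$ vanishes on the
range of $\pi_{r+1}$. Thus
\[
 c(\xi)=\sum_{j=1}^r\bigl(c(\pi_j\xi)-c(\pi_{j+1}\xi)\bigr)
 =\sum_{j=1}^r\sigma_j\xi_j\,T_j,\qquad
 T_j:=\frac1{\sigma_j}\int_0^1\partial_jc(\pi_{j+1}\xi+s\xi_je_j)\,ds.
\]
Each $T_j$ is a quadratic form in $\xi$. Kellogg's inequality on the
range of $\pi_j$ gives $|T_j|\le3K\|\xi\|^2$. Finally,
$\sigma_j\xi_j=\nu_j^TBv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Evaluation at a point of the cell satisfies \eqref{eq:cub}, which proves
the first inclusion. For the second, let $E$ satisfy \eqref{eq:cub}. If
$E[1]=0$, then $W_0=0$ by \eqref{eq:shor}. So assume $E[1]=1$. The set
$\Omega:=\{u\in S:\|y(u)\|\le R\}$ is compact, and it is nonempty by
Lemma \ref{lem:E}(iii). By separation, it suffices to show that
$E[f]\ge0$ for every quadratic $f$ that is positive on $\Omega$.

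\emph{Creating a zero.} Let $g:=4k-\|y\|^2$. By Lemma \ref{lem:E}(iii),
$E[g]>0$ and the set $\{u\in S:g(u)>0\}$ is nonempty. Its closure lies in
$\Omega$, where $f>0$. Hence $f/g$ attains a minimum $t>0$ on this set,
at some point $u^*$. The quadratic $f_1:=f-tg$ is nonnegative on $\Omega$
and vanishes at $u^*$, and $E[f]\ge E[f_1]$. Moreover, $y^*:=y(u^*)$
satisfies $\|y^*\|<2\sqrt k<R$. So $u^*$ is a local minimizer of $f_1$ on
$S$.

Put $v:=u-u^*$ and $\tau(v):=-2(u^*)^Tv$, and write $y=y^*+Bv$. Then
$\|u\|^2-1=\|v\|^2-\tau(v)$. By the Lagrange condition at $u^*$, there
are a scalar $\mu$ and a symmetric matrix $A$ with
\[
 f_1(u)=A[v]+\mu(\|u\|^2-1).
\]
Thus $E[f_1]=E[A[v]]$. If $A$ is PSD, we are done. Assume it is not.

\emph{Verifying \eqref{eq:hyp}.} Suppose $A[v]<0$ and $\tau(v)\ne0$. The
point $u^*+\tau(v)v/\|v\|^2$ lies on $S$, and $f_1$ is negative there. So
this point is outside $\Omega$, which implies
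\[
 \frac{|\tau(v)|\,\|Bv\|}{\|v\|^2}\ge R-2\sqrt k\ge180k^{3/2}=:\varrho.
\]
Such vectors $v$ are dense in $\{A\le0\}$. Indeed, if $A[v]\le0$, choose
$p$ with $A[p]<0$ and $p^TAv\le0$. Then $v+sp$ lies in the open set
$\{A<0\}$ for all $s>0$, and $\tau\ne0$ on a dense subset of that open
set. Hence \eqref{eq:hyp} holds.

\emph{Bounding the cubic term.} Take $\lambda$ and $P$ from Lemma
\ref{lem:core}, and put $c(v):=(\lambda^TBv)\|v\|^2$. Then
\[
 A[v]=P[v]-c(v)+\lambda^T(y-y^*)\,(\|u\|^2-1).
\]
All terms belong to $\mathcal P$, and $E$ annihilates the last one by
Lemma \ref{lem:E}(i). Apply Lemma \ref{lem:div} with $K=20/\varrho$, and
recall that $Bv=y-y^*$. Lemma \ref{lem:E}(ii) gives
\[
 |E[c]|\le\sum_{j=1}^r\bigl(\|\nu_j\|_1+|\nu_j^Ty^*|\bigr)\,3K\,E[P]
 \le k\cdot3\sqrt k\cdot\frac{60}\varrho\,E[P]=E[P].
\]
Therefore $E[f]\ge E[f_1]=E[P]-E[c]\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

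Notation in this section is independent of Section \ref{sec:proof}. From
a small relaxation we build a matrix function that has a negative
eigenvalue at every point, yet is almost PSD when tested against smooth
vector functions. An averaging estimate shows that it is close to a
matrix polynomial, and this makes the two properties incompatible.

Let $D:=48$. The variables are $x=(x^1,\ldots,x^4)\in(\R^{12})^4=\R^D$,
$y\in\R^2$ and $z\in\R$. Put $q(x):=((x^1)^Tx^2,\,(x^3)^Tx^4)$, and let
$F$ be defined by
\[
 g_0:=1-\|x\|^2-\|y\|^2-z^2\ge0,\qquad
 g_i:=g_0+y_i-q_i(x)\ge0\quad(i=1,2).
\]
These are ellipsoids because $|q_i(x)|\le\|x\|^2/2$, and the origin is
interior to all three. For $\|x\|\le1/2$, all $g_i$ vanish at the point
\[
 \hat x:=\bigl(x,\ q(x),\ (1-\|x\|^2-\|q(x)\|^2)^{1/2}\bigr)\in F.
\]
The letter $C$ denotes positive absolute constants, which may change from
line to line.

The first lemma is an explicit instance of a phenomenon studied in
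\cite{BSV}. For $t\in\R^4$, let
$\mu(t):=(1,t_1,t_2,t_3,t_4,t_1t_2,t_3t_4)$.

\begin{lemma}\label{lem:quartic}
There is a quadratic form $\Phi$ on $\R^7$ such that
$M(t):=\Phi(\mu(t))$ satisfies $M(t)\ge\|\mu(t)\|^2$ for all $t$ and is
not a sum of squares of polynomials.
\end{lemma}

\begin{proof}
The closed cone $Z:=\{(s,t,y)\in\R^7:sy=(t_1t_2,t_3t_4)\}$ contains every
$\mu(t)$. Let $L$ be the plane spanned by $e:=(0,1,1,1,0,0,0)$ and
$e':=(0,-1,1,0,1,0,0)$. At $\alpha e+\beta e'$ we have $s=0$,
$t_1t_2=\alpha^2-\beta^2$ and $t_3t_4=\alpha\beta$, so $Z\cap L=\{0\}$.
For large $K$, the form $\Phi(w):=K\,\mathrm{dist}(w,L)^2-\|w\|^2$ is
therefore at least $\|w\|^2$ on $Z$.

Suppose $M=\sum p_i^2$. The exponents of each $p_i$ lie in half the
Newton polytope of $M$, hence in the convex hull of the exponents in
$\mu$. These are $0/1$ vectors, so each $p_i$ is a linear combination of
the entries of $\mu$. Comparing terms of degree two shows that
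$\Phi(0,t,0)$ is a PSD form plus a combination of $t_1t_2$ and $t_3t_4$.
Summing over $t=(1,1,1,0)$ and $t=(-1,1,0,1)$ gives
$\Phi(e)+\Phi(e')\ge0$. But this sum equals $-6$.
\end{proof}

Fix $r:=5(D+5)$. The cone of sums of squares of polynomials of degree
less than $r$ is closed, and point evaluations span the dual of the
ambient space. So there are finitely many points $t^i\in\R^4$ and real
weights $\omega_i$ with
\begin{equation}\label{eq:pseudo}
 \sum_i\omega_iM(t^i)=-1,\qquad
 \sum_i\omega_i\,p(t^i)^2\ge0\quad\text{whenever }\deg p<r.
\end{equation}

Now let $\Rc$ be an $\epsilon$-accurate relaxation of $F$, and let
$N\ge2$ be its size plus one. The next lemma adapts \cite{GPT,BDP}.

\begin{lemma}\label{lem:fact}
Let $\mathcal F$ be a family of quadratics that are nonnegative on $F$
and have coefficients bounded by an absolute constant. There are an
absolute constant $C_1$ and PSD matrices $U(f)$, $V(\xi)$ of order at
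most $N$, with $U$ Borel in $f$, such that for all $f\in\mathcal F$ and
$\xi\in F$,
\[
 U(f)\bullet V(\xi)=f(\xi)+C_1\epsilon,\qquad \tr U(f)\le N,\qquad
 \tr V(\xi)\le C.
\]
\end{lemma}

\begin{proof}
Add the equation $X_{11}=1$ to $\Rc$ and collect the blocks in one
inequality $Y\succeq0$. Restrict to the affine hull of the feasible set,
and compress $Y$ to its range at a relative interior point. The system is
then strictly feasible. By accuracy, $f\bullet X+C_1\epsilon\ge0$ on the
feasible set for a suitable $C_1$. Append a diagonal entry $1$ to $Y$.
SDP duality gives $U(f)\succeq0$ with
$f\bullet X+C_1\epsilon=U(f)\bullet Y$ on the affine hull. We take the
solution of least norm, which is semialgebraic in $f$. Let $V(\xi)$ be
the value of $Y$ at a feasible point lying over $\xi$.

Evaluation at a strictly feasible point shows that the $U(f)$ are
bounded. Compress all matrices to the sum of the ranges of the $U(f)$,
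and let $U_0$ maximize the determinant over their closed convex hull.
Apply a congruence to the $U(f)$, and the inverse transposed one to the
$V(\xi)$, so that $U_0=I$. Optimality gives $\tr(U(f)-I)\le0$. Also,
$\tr V(\xi)=U_0\bullet V(\xi)\le\sup_f f(\xi)+C_1\epsilon\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\delta:=(C_2\epsilon)^{1/4}$, with $C_2$ a large constant, and let
$h:=\delta^{5/6}$. We assume that $\epsilon$ is small.

\emph{A family of objectives.} Split the coordinates of $x$ into three
groups: $t(x)\in\R^4$ contains the first coordinate of each block, $u(x)$
the other coordinates of $x^1,x^3$, and $v(x)$ the other coordinates of
$x^2,x^4$. Then
\[
 \|q(x)-(t_1t_2,t_3t_4)(x)\|\le\|u(x)\|\,\|v(x)\|.
\]
Let $\Pi$ be the projection that sets $u(x)$ to zero, and identify $\R^4$
with the subspace $u=v=0$. Let $\Gamma:=O(12)^4$ act separately on the
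four vectors $x^1\pm x^2$ and $x^3\pm x^4$. This action preserves $\|x\|$
and $q(x)$. We write $d\gamma$ for the Haar probability measure.

For $\gamma\in\Gamma$ and $a$ in the range of $\Pi$ with $\|a\|\le2$, put
\[
 x':=\gamma x-a,\qquad y':=y+q(x')-q(x).
\]
Both are affine in $(x,y)$, because $q(\gamma x)=q(x)$. Define the
quadratic
\[
 f_{\gamma,a}:=\Phi\bigl(\delta^2,\ \delta\,t(x'),\ y'\bigr)
      +C_0\bigl(\|v(x')\|^2+g_0+g_1+g_2\bigr).
\]
The argument of $\Phi$ is $w+e$, where $w:=\delta^2\mu(t(x')/\delta)$ and
$\|e\|\le\|y-q(x)\|+\|u(x')\|\|v(x')\|$. Since $\Phi(w)\ge\|w\|^2$, we
have $\Phi(w+e)\ge-C\|e\|^2$. On $F$ we have $\|u(x')\|\le1$ and
$|y_i-q_i(x)|\le g_0+g_i\le C$. Hence $f_{\gamma,a}\ge0$ on $F$ for a
large absolute constant $C_0$. Direct substitution also gives
\begin{equation}\label{eq:value}
 f_{\gamma,a}(\hat x)=\delta^4M(t)\qquad\text{when }
 a=\Pi\gamma x-\delta t.
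\end{equation}

Apply Lemma \ref{lem:fact} to this family. Write
$U(\gamma,a):=U(f_{\gamma,a})$, extended by zero for $\|a\|>2$, and
define
\[
 H_\gamma(x):=\sum_i\omega_i\,U(\gamma,\Pi\gamma x-\delta t^i),\qquad
 H(x):=\int_\Gamma H_\gamma(x)\,d\gamma .
\]
Then $\|H_\gamma\|\le CN$. We establish three properties of $H$.

\emph{A negative eigenvalue.} For $\|x\|\le1/2$, equations
\eqref{eq:pseudo} and \eqref{eq:value} give
$H(x)\bullet V(\hat x)=-\delta^4+C_1\epsilon\sum_i\omega_i\le-\delta^4/2$,
provided $C_2$ is large. Since $\tr V\le C$, there is an absolute
constant $c_1>0$ with
\begin{equation}\label{eq:neg}
 \lambda_{\min}(H(x))\le-c_1\delta^4\qquad(\|x\|\le1/2).
\end{equation}

\emph{Approximate positivity.} Let $w$ be a $C^r$ vector function
supported in $\|x\|\le1/2$. Suppose that $\|w\|\le1$ and that its
derivatives of order $r$ are bounded by $\kappa^r$. We claim that
\begin{equation}\label{eq:pos}
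 \int w^THw\,dx\ge-CN(\kappa\delta)^r.
\end{equation}
This is trivial if $\kappa\delta>1$. Otherwise, translate $x$ by
$\delta\gamma^{-1}t^i$ in the $i$-th term of $H_\gamma$. The integral
becomes
\[
 \int_\Gamma\int\sum_i\omega_i
 \bigl\|U(\gamma,\Pi\gamma x)^{1/2}\,w(x+\delta\gamma^{-1}t^i)\bigr\|^2
 \,dx\,d\gamma,
\]
with $x$ in a bounded region. Replace $t\mapsto w(x+\delta\gamma^{-1}t)$
by its Taylor polynomial of degree $r-1$. This changes the sum by at most
$CN(\kappa\delta)^r$, and the new sum is nonnegative by
\eqref{eq:pseudo}.

\emph{Smoothness.} Fix a smooth compactly supported $\chi$ equal to $1$
on $\|x\|\le1/2$, and let $G_\gamma$ be the Fourier transform of
$\chi H_\gamma$. The function $H_\gamma$ is constant along
$\gamma^{-1}\ker\Pi$, so derivatives in those directions fall only on
$\chi$. By Plancherel's theorem,
\[
 \int(1+\|u(\gamma\xi)\|^2)^6\,\|G_\gamma(\xi)\|^2\,d\xi\le CN^2.
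\]
We also have
\[
 \int_\Gamma(1+\|u(\gamma\xi)\|^2)^{-6}\,d\gamma\le C(1+\|\xi\|)^{-10}.
\]
To see this, note that one of the four vectors $\xi^1\pm\xi^2$,
$\xi^3\pm\xi^4$ has norm at least $\|\xi\|/\sqrt2$. Condition on the
orthogonal matrices acting on the other three. Ten coordinates of a
uniform point on a sphere in $\R^{12}$ are uniform in a ball. So ten
coordinates of $u(\gamma\xi)$ are uniform in a ball of radius at least
$\|\xi\|/\sqrt8$. The bound follows because $(1+\|\cdot\|^2)^{-6}$ is
integrable on $\R^{10}$.

By the Cauchy--Schwarz inequality in $\gamma$, the two bounds show that
$\chi H$ has Sobolev norm at most $CN$ in $W^{5,2}(\R^D)$. Place at least
$h^{-D}/C$ disjoint cubes of side $h$ in the ball $\|x\|\le1/2$. By the
Bramble--Hilbert lemma, on each cube $H$ is within $L^2$ distance $Ch^5$
times its local $W^{5,2}$ norm of a polynomial of degree at most four.
Averaging over the cubes, we find a cube $Q$ and a symmetric matrix
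polynomial $P_0$ of degree at most four with
\begin{equation}\label{eq:approx}
 \int_Q\|H-P_0\|\,dx\le CNh^{D+5}.
\end{equation}

\emph{Conclusion.} We use the following consequence of Markov's
inequality. If a scalar or vector polynomial of degree $d$ has maximum
norm $1$ on a cube of side $\ell$, then its derivatives of order $j$ are
at most $(Cd^2/\ell)^j$ there, and its norm is at least $1/2$ on a
subcube of side $\ell/(Cd^2)$.

Choose $\eta\in[c_1\delta^4/4,\,c_1\delta^4/2]$ so that no leading
principal minor $\Delta_j$ of $P:=P_0+\eta I$ is identically zero. The
product of these minors has degree at most $4N^2$. So there is a subcube
$Q'\subseteq Q$ of side at least $hN^{-C}$ on which every $\Delta_j$ has
constant nonzero sign.

If all signs are positive, then $P\succ0$ on $Q'$. By \eqref{eq:neg},
$\|H-P_0\|\ge c_1\delta^4/2$ on $Q'$, and \eqref{eq:approx} gives
$\delta^4\le N^Ch^5$.

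Otherwise, let $j$ be the first index with $\Delta_j<0$. Let $p(x)$ be
the last column of the adjugate of the leading $j\times j$ block of $P$,
padded with zeros. Then $p^TPp=\Delta_{j-1}\Delta_j<0$ on $Q'$, where
$\Delta_0:=1$. Multiply $p$ by the $(r+1)$-st powers of the affine
functions defining the facets of $Q'$, normalize to maximum norm $1$ on
$Q'$, and extend by zero. The result $w$ is a $C^r$ function that agrees
on $Q'$ with a polynomial of degree at most $CN$. It satisfies
$w^TP_0w\le-\eta\|w\|^2$. By Markov's inequality, we can take
$\kappa=N^C/h$ in \eqref{eq:pos}, and $\int\|w\|^2\ge h^DN^{-C}$. Hence
\[
 -N^C(\delta/h)^r\le\int w^THw\,dx\le-\eta\,h^DN^{-C}+CNh^{D+5}.
\]
Since $(\delta/h)^r=h^{r/5}=h^{D+5}$, we again obtain
$\delta^4\le N^Ch^5$.

In both cases $N^C\ge\delta^{-1/6}=(C_2\epsilon)^{-1/24}$, which proves
the theorem.
\end{proof}

\section{Conclusions}

For any fixed number of balls and linear cuts, a single semidefinite
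relaxation of size polynomial in $n$ and $\log(1/\epsilon)$ is
$\epsilon$-accurate for all quadratic objectives. The same is false for
three ellipsoids, although both problems are solvable in polynomial time.

Several questions remain. Our relaxation is not exact, its constants are
large, and we have not tested it numerically. How small can the factor
$R$ in Theorem \ref{thm:gap} be, and can the cells be generated only as
needed? Can the power of $\log(1/\epsilon)$ in Theorem \ref{thm:main} be
made independent of $m$? Finally, the case of two general ellipsoids lies
between Theorems \ref{thm:main} and \ref{thm:lower}, and neither proof
decides it.

\end{document}
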